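\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\title{{\Large\textbf{The greatest number of colors in a cyclic
interval coloring of edges of a graph}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Throughout, $G$ is a finite simple graph with $n$ vertices, none of
them isolated, and $d(v)$ is the degree of a vertex $v$. We do not
assume that $G$ is connected. We write $[p,q]$ for the set of
integers from $p$ to $q$, and $z_+$ for $\max\{z,0\}$.

An \emph{interval $t$-coloring} of $G$ is a proper edge coloring that
uses all of the colors $1,\ldots,t$ and puts $d(v)$ consecutive
colors at every vertex $v$. In a \emph{cyclic interval $t$-coloring}
\cite{WS} the colors at a vertex need only be consecutive modulo $t$.
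The greatest $t$ for which such colorings exist are denoted by $W(G)$
and $W_c(G)$, and $\mathfrak{N}_c$ is the class of graphs that have a
cyclic interval coloring. Every interval coloring is a cyclic one, so
$W(G)\leq W_c(G)$ whenever $W(G)$ is defined.

Asratian and Kamalian \cite{AK} proved that $W(G)\leq n-1$ for
connected triangle-free graphs. Lin \cite{Lin} recently extended this
to $K_{r+1}$-free graphs, with leading term $(2-2/r)n$. For arbitrary
graphs, \cite{Lin} gives a bound of the form $2n-\log_2n+O(1)$ which
is exact for even $n$. For cyclic colorings, Petrosyan and Mkhitaryan
\cite{PM} (see also \cite[Conjecture 1.1]{CKP}) conjectured that
$$
W_c(G)\leq n\ \text{ if $G$ is triangle-free},\qquad
W_c(G)\leq 2n-3\ \text{ in general}.
$$
To our knowledge, the best earlier bounds in terms of $n$ alone are
$\frac{\sqrt3+1}{2}(n-1)$ and $(\sqrt3+1)n-3$, respectively. They are
due to Casselgren, Khachatrian and Petrosyan \cite{CKP}, who also
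verified the first conjecture for maximum degree at most $4$ and the
second for maximum degree at most $3$.

We prove both conjectures. The first contains the theorem of
\cite{AK}, and we extend it to every forbidden clique. We sharpen the
second to the exact maximum for every order: the greatest value of
$W_c(G)$ is $2n-3$ if $n\in\{2,3\}$ or $6\mid n$, and $2n-4$
otherwise. In particular, the logarithmic term of the non-cyclic
problem disappears.

\bigskip

Fix a cyclic interval $t$-coloring of $G$. We first unroll it. For
each vertex $v$ choose an integer $s(v)$ such that the colors at $v$
are the residues of $s(v),\ldots,s(v)+d(v)-1$. For every $j\in\Z$
create a \emph{copy} $(v,j)$ of $v$ and give it the interval
$$
[s(v)+jt,\ s(v)+jt+d(v)-1].
$$
Since $d(v)\leq t$, different copies of $v$ have disjoint intervals.

For $c\in\Z$ let $S_c$ be the set of copies whose intervals contain
$c$. It consists of one copy of each vertex at which the color
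$c\bmod t$ appears. Hence this color class defines a perfect matching
$M_c$ of $S_c$, and $|S_c|=2h(c)$ for an integer $h(c)\geq1$. If two
copies are joined both in $M_c$ and in $M_{c'}$, then $c$ and $c'$
are congruent modulo $t$ and lie in the interval of one copy, so
$c=c'$. Thus the matchings $M_c$ are pairwise disjoint. Let
$\widetilde G$ be their union. Each copy of $v$ has degree $d(v)$ in
$\widetilde G$, and the subgraph induced by $S_c$ is isomorphic to a
subgraph of $G$. Let $e(c)$ be its number of edges.

Define nondecreasing functions $a,b:\Z\to\Z$ by $a(0)=0$,
$b(0)=|S_0|$ and the following rule: $a(c)-a(c-1)$ copies have
intervals ending at $c-1$, and $b(c)-b(c-1)$ copies have intervals
starting at $c$. Then
$$
b(c)-a(c)=2h(c),\qquad a(c+t)=a(c)+n,\qquad b(c+t)=b(c)+n.
$$
The open real interval $(a(c),b(c))$ is called a \emph{window}. It
has radius $h(c)$ and integer center $x(c)=a(c)+h(c)$. By
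monotonicity, windows with the same center coincide.

For $x\in\Z$ let $\lambda(x)$ be the number of integers $c$ with
$x(c)=x$. If $\lambda(x)>0$, call $x$ \emph{occupied} and let $h_x$
be the radius of its window. Otherwise put $h_x=1$. Both $\lambda(x)$
and $h_x$ have period $n$, and $\sum_{x=1}^n\lambda(x)=t$. For a
function $f$ on $\Z$ set
$$
L_x(f)=\sum_{y\in\Z}f(y)\,(h_x-|x-y|)_+ .
$$
Then $L_x(1)=h_x^2$, and $L_x(\lambda)=0$ when $x$ is unoccupied.

For ordinary interval colorings, these coordinates and the next lemma
are due to Lin \cite[Section 2]{Lin}. Lemma \ref{lm2} is a periodic,
dual counterpart of the comparison principle
\cite[Lemma 3.3]{Lin}.

\begin{Lemma}\label{lm1}
For all $c,c'\in\Z$, the matching $M_{c'}$ has at least
$(h(c)-|x(c)-x(c')|)_+$ edges inside $S_c$. Consequently,
$L_{x(c)}(\lambda)\leq e(c)$.
\end{Lemma}

\begin{proof}
At least $h(c')-|S_{c'}\setminus S_c|$ edges of $M_{c'}$ lie inside
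$S_c$. If $c'\geq c$, then $|S_{c'}\setminus S_c|\leq b(c')-b(c)$,
which leaves at least $b(c)-x(c')$ edges. If $c'<c$, then
$|S_{c'}\setminus S_c|\leq a(c)-a(c')$, which leaves at least
$x(c')-a(c)$ edges. In each case this number equals
$h(c)-|x(c)-x(c')|$. Summation over $c'$ gives the second assertion.
\end{proof}

\begin{Lemma}\label{lm2}
There are a nonempty set $R\subseteq\Z$ with $R+n=R$ and numbers
$\mu_x>0$, $x\in R_0:=R\cap[1,n]$, such that

a) if $x\in R$, then $x-h_x\in R$ and $x+h_x\in R$;

b) $\sum_{y=1}^n f(y)=\sum_{x\in R_0}\mu_xL_x(f)$ for every function
$f$ of period $n$.
\end{Lemma}

\begin{proof}
Consider the Markov chain on the residues modulo $n$ that moves from
$x$ by $-h_x$ or by $+h_x$, each with probability $1/2$. Take a
stationary distribution $p$, extend it periodically to $\Z$, and let
$R$ be its support. Then (a) holds. Put
$$
F(y)=\sum_{x\in\Z}p_x\,(h_x-|x-y|)_+ .
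$$
The second difference of $y\mapsto(h_x-|x-y|)_+$ equals $1$ at
$x\pm h_x$, equals $-2$ at $x$, and vanishes elsewhere. By
stationarity,
$$
F(y+1)-2F(y)+F(y-1)
=\sum_{x:\,x+h_x=y}p_x+\sum_{x:\,x-h_x=y}p_x-2p_y=0 .
$$
So $F$ is both linear and periodic, hence a positive constant. By
periodicity, $\sum_{y=1}^nf(y)F(y)=\sum_{x=1}^np_xL_x(f)$, and (b)
holds with $\mu_x=p_x/F$.
\end{proof}

\begin{Theorem}\label{tm1}
Let $G\in\mathfrak{N}_c$. If, for every $h\geq1$, any $2h$ vertices
of $G$ span at most $\rho h^2$ edges, then $W_c(G)\leq\rho n$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lm1}, $L_x(\lambda)\leq\rho h_x^2=\rho L_x(1)$ for
occupied $x$. For unoccupied $x$ this is trivial. Lemma \ref{lm2}
gives
\[
t=\sum_{x\in R_0}\mu_xL_x(\lambda)
\leq\rho\sum_{x\in R_0}\mu_xL_x(1)=\rho n. \qedhere
\]
\end{proof}

By Tur\'an's theorem, $2h$ vertices of a $K_{r+1}$-free graph span at
most $(2-2/r)h^2$ edges. In a planar graph two vertices span at most
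one edge, and $2h\geq4$ vertices span at most
$6h-6\leq\frac32h^2$ edges. This gives two corollaries; the second
improves the bound $2n+2$ of \cite{CKP}.

\begin{Corollary}\label{cor1}
If $r\geq2$ and $G\in\mathfrak{N}_c$ is $K_{r+1}$-free, then
$W_c(G)\leq(2-2/r)n$. In particular, $W_c(G)\leq n$ if $G$ is
triangle-free.
\end{Corollary}

\begin{Corollary}\label{cor2}
If $G\in\mathfrak{N}_c$ is planar, then $W_c(G)\leq 3n/2$.
\end{Corollary}

Corollary \ref{cor1} contains the theorem of \cite{AK}. Given an
interval $t$-coloring of a triangle-free graph, choose distinct
vertices $u$ and $v$ that see the colors $1$ and $t$, respectively.
Take four replicas of the graph with colors shifted by $0,t,2t,3t$,
and identify $v$ in each replica with $u$ in the cyclically next one.
The result is triangle-free, has $4(n-1)$ vertices and carries a
cyclic interval $4t$-coloring. Hence $t\leq n-1$. Conversely,
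Corollary \ref{cor1} can also be obtained by applying the bounds of
\cite{AK,Lin} to long finite pieces of $\widetilde G$. We have used
Lemma \ref{lm2} because it also controls the cases of equality, which
we need in Theorem \ref{tm2}.

\begin{Proposition}\label{prop1}
The bound of Corollary \ref{cor1} is attained for $r=2$ and every
$n\geq4$, and for every $r\geq2$ and $n=2rk$ with $k\geq3$.
\end{Proposition}

\begin{proof}
For $r=2$ color the edges of the cycle $C_n$ by $1,\ldots,n$ in
order. In general we color a blow-up by sums of indices, a familiar
device (compare \cite{P}). Delete one factor from a $1$-factorization
of $K_{2r}$. This leaves an $r$-partite $d$-regular graph $K$, where
$d=2r-2$, with a proper edge coloring $\beta$ by $1,\ldots,d$. On the
set $V(K)\times\Z_k$, for $uv\in E(K)$ and integers $i,j$ with
$|i-j|\leq1$, join $(u,i)$ to $(v,j)$ by an edge of color
$d(i+j)+\beta(uv)$ modulo $2dk$. This is well defined because
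$k\geq3$. The graph is $r$-partite, and $(u,i)$ sees each color of
$[d(2i-1)+1,\,d(2i+2)]$ once. All $2dk=(2-2/r)n$ colors occur.
\end{proof}

\begin{Theorem}\label{tm2}
If $G\in\mathfrak{N}_c$, then $W_c(G)\leq2n-3$. If equality holds,
then $G=K_n$, and either $n\in\{2,3\}$ or $6\mid n$.
\end{Theorem}

\begin{proof}
The case $n=2$ is trivial. Let $n\geq3$, and consider a cyclic
interval $t$-coloring with $t\geq2n-3$.

\emph{Step 1. If two windows meet, their union has length at most
$n$.}

The interval of a copy contains at most $n-1$ integers. So if
$c'\geq c+n-1$, the intervals of all copies in $S_c$ end before $c'$,
whence $a(c')\geq a(c)+|S_c|=b(c)$. Now let the windows of $c\leq c'$
meet. Then $a(c')<b(c)$, so $c'-c\leq n-2$. Therefore
$c+t\geq c'+n-1$, and $b(c')\leq a(c+t)=a(c)+n$, as claimed.

\emph{Step 2. We have $t=2n-3$.}

Put $\delta=2-\lambda$. For occupied $x$, Lemma \ref{lm1} gives
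\begin{equation}\label{eq1}
L_x(\delta)\geq2h_x^2-\binom{2h_x}{2}=h_x,
\end{equation}
and for unoccupied $x$ we have $L_x(\delta)=2$. By Lemma \ref{lm2},
\begin{equation}\label{eq2}
\sum_{x\in R_0}\mu_xL_x(\delta)=2n-t\leq3 .
\end{equation}
Let $H=\max_{x\in R}h_x$. If $H=1$, then
$n=\sum_{x\in R_0}\mu_x\leq2n-t\leq3$. In that case $n=t=3$ and
$G=K_3$, and the theorem holds.

Assume from now on that $H\geq2$. After adding a constant to $a$ and
$b$, we may suppose that $0\in R$ and that $(-H,H)$ is a window. Put
$k=n-2H\geq0$. Let $\nu(y)$ be the number of terms of the list
$-H,0,H$ that are congruent to $y$ modulo $n$, and call $y$
\emph{marked} if $\nu(y)>0$. When the marked points are listed with
multiplicity, the gaps between them are $H,H,k$, repeated
periodically. We claim that
\begin{equation}\label{eq3}
L_x(\nu)\leq L_x(\delta)\qquad\text{for all }x\in R.
\end{equation}

If $x$ is unoccupied, then $L_x(\nu)=\nu(x)\leq2$. Let $x$ be
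occupied. No window contains both $H$ and $n-H$, since such a window
and $(-H,H)$ would contradict Step 1. The window of $x$ is open and
has length at most $2H$, so it does not contain both $-H$ and $H$.
These statements remain true after a shift by a multiple of $n$.
Hence the window of $x$ contains at most two marked points, counted
with multiplicity. If it contains two, then up to such a shift they
are $-H,0$ or $0,H$. With no marked point, $L_x(\nu)=0$. With one
marked point $y$, we have $L_x(\nu)=h_x-|x-y|\leq h_x$. With two
marked points $y$ and $y+H$,
$$
L_x(\nu)=2h_x-|x-y|-|x-y-H|\leq2h_x-H\leq h_x .
$$
Together with (\ref{eq1}), this proves (\ref{eq3}).

By Lemma \ref{lm2}, $\sum_{x\in R_0}\mu_xL_x(\nu)=3$. Comparing with
(\ref{eq2}), we get $t=2n-3$ and equality in (\ref{eq3}) for every
$x\in R$. The cases of equality above show the following:
\begin{itemize}
\item[(i)] every unmarked $x\in R$ is occupied, has $h_x=H$, and is
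congruent modulo $n$ to a point of $(-H,H)$;
\item[(ii)] if $k\geq1$, then every $x\in R$ is occupied and gives
equality in (\ref{eq1}).
\end{itemize}

\emph{Step 3. We have $n=3H$, and every multiple $x$ of $H$ lies in
$R$ and has $h_x=H$.}

By Lemma \ref{lm2}(a), $\pm H\in R$. If $k=0$, then no window
contains $H=n-H$. So $H$ is unoccupied, and $H-1\in R$. This point is
unmarked, so by (i) it has a window of radius $H\geq2$. That window
contains $H$, a contradiction. Thus $k\geq1$.

By (ii), $H$ is occupied. Its window meets $(-H,H)$, so
$H+h_H\leq n-H$. But $H+h_H\in R$, and by (i) no point of $R$ lies
strictly between $H$ and $n-H$. Hence $h_H=k$. In the same way
$h_{-H}=k$. In particular, $k\leq H$.

Suppose that $k<H$. The points $\pm(H-k)$ lie in $R$ and are
unmarked, so their windows have radius $H$. Then $2H-k$ is a point of
$R$ greater than $H$. Therefore $2H-k\geq n-H$, that is, $H\geq2k$.
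The windows with centers $H-k$ and $n-(H-k)$ are $(-k,2H-k)$ and
$(2k,2H+2k)$. They meet, and their union has length $2H+3k>n$,
contrary to Step 1. Hence $k=H$.

\emph{Step 4. The graph $G$ is complete.}

Choose integers $c_i$, $i\in\Z$, with $x(c_i)=iH$ and
$c_{i+3}=c_i+t$. Put $A_i=S_{c_i}$, so that $|A_i|=2H$. Equality in
(\ref{eq1}) means that $A_i$ is a clique of $\widetilde G$ and that
all the estimates of Lemma \ref{lm1} with $c=c_i$ are exact. In
particular, $M_{c_{i+1}}$ has no edge inside $A_i$, so
$|A_i\cap A_{i+1}|\leq H$. Also
$|A_{i+1}\setminus A_i|\leq b(c_{i+1})-b(c_i)=H$. Therefore
$|A_i\cap A_{i+1}|=H$.

Each copy belongs to the sets $A_i$ for consecutive values of $i$. So
$|A_i\cup A_{i+1}|=3H$ and $|A_i\cup A_{i+1}\cup A_{i+2}|=4H$. A copy
lying in three consecutive sets would have degree at least
$4H-1>n-1$, which is impossible. Thus the sets $A_i\cap A_{i+1}$,
$i\in\Z$, are pairwise disjoint. By periodicity, those with $i=0,1,2$
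contain copies of $3H=n$ different vertices. Each of these copies has
degree at least $3H-1=n-1$, so $G=K_n$.

\emph{Step 5. The number $n$ is even.}

Let $\sigma(c)=b(c)-b(c-1)$. The interval of every copy now has
exactly $n-1$ integers, so
$\sigma(c)-\sigma(c-n+1)=|S_c|-|S_{c-1}|$ is even. The function
$\sigma$ has period $t=2n-3$, which is coprime to $n-1$. Hence all
its values have the same parity. Their sum over a period is $n<t$, so
one of them is $0$. Thus they are all even, and so is $n$.
\end{proof}

\bigskip

We turn to the constructions. For two disjoint ordered pairs of
vertices $(u,v)$ and $(u',v')$, call the edges $uu',vv'$
\emph{straight} and the edges $uv',vu'$ \emph{crossed}. This
splitting of a complete graph, and the matchings $R(p,q)$ below, were
used for ordinary interval colorings by Khachatrian and Petrosyan
\cite{KP}. The cases $n=4,6,8$ of the lower bound in the next theorem
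appear in \cite{PM}.

\begin{Theorem}\label{tm3}
Let $n\geq4$ be even. Then $W_c(K_n)=2n-3$ if $6\mid n$, and
$W_c(K_n)=2n-4$ otherwise.
\end{Theorem}

\begin{proof}
By Theorem \ref{tm2}, only the colorings are needed. Divide the
vertices into $g=n/2$ ordered pairs.

For $g=2$ color the edges inside the two pairs by $1$ and $4$, the
straight edges by $2$, and the crossed edges by $3$. For $g=4$ denote
the pairs by $P_j$, $j\in\Z_4$, and work modulo $12$. Color the edge
inside $P_j$ by $3j$. Color the straight and crossed edges between
$P_j$ and $P_{j+1}$ by $3j+1$ and $3j+2$, and those between $P_j$ and
$P_{j+2}$ $(j=0,1)$ by $3j+3$ and $3j+9$. The vertices of $P_j$ then
see the colors $[3j-3,3j+3]$.

Now let $g\geq3$, $g\neq4$. Distribute the pairs as equally as
possible among three blocks $B_j$, $j\in\Z_3$, and number the pairs
within each block. We partition $E(K_n)$ into matchings of three
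kinds.

1) In a block with $m$ pairs $(u_i,v_i)$, $i\in\Z_m$, the crossed
edges split into the $m-1$ matchings
$F_k=\{u_iv_{i+k}:i\in\Z_m\}$, $1\leq k\leq m-1$.

2) If two blocks have $m$ pairs each, the crossed edges between them
form two copies of $K_{m,m}$. Split them into $m$ matchings $Q_l$,
each covering both blocks. Otherwise one block has pairs $(u_i,v_i)$,
$1\leq i\leq m-1$, and the other has pairs $(u'_i,v'_i)$, $i\in\Z_m$.
Then withdraw one matching $F_k$ of the larger block, and for
$l\in\Z_m$ put
$$
Q_l=\{u_iv'_{l+k+i},\ v_iu'_{l+i}:1\leq i\leq m-1\}
\cup\{u'_lv'_{l+k}\}.
$$
Each of these $m$ matchings covers both blocks. Together they use
exactly the edges of $F_k$ and the crossed edges between the blocks.
There are enough matchings to withdraw: a block larger than both
others has at least three pairs, because $g\neq4$.

3) Let $B_j$ have $m$ pairs and $B_{j+1}$ have $m'$ pairs. List them
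in this order as $P_1,\ldots,P_{m+m'}$. Let $R(p,q)$ consist of the
straight edges between $P_i$ and $P_{p+q-i}$ for
$p\leq i<(p+q)/2$, together with the edge inside $P_{(p+q)/2}$ when
$p+q$ is even. This matching covers exactly $P_p,\ldots,P_q$.

The \emph{$j$-th round} consists of the matchings $F_k$ of $B_j$ that
were not withdrawn, followed by
$$
R(1,m),\ R(1,m+1),\ \ldots,\ R(1,m+m'),
$$
then by the matchings $Q_l$ between $B_j$ and $B_{j+1}$, and finally
by
$$
R(2,m+m'),\ \ldots,\ R(m,m+m')
$$
(this last list is empty if $m=1$). In the round, $p+q$ takes each
value in $[m+1,2m+m']$ once. So its matchings $R(p,q)$ use each
straight edge between $B_j$ and $B_{j+1}$ once. Inside $B_j$ they use
the straight edges between the $i$-th and $i'$-th pairs with
$i+i'\geq m+1$, where $i=i'$ stands for the edge inside a pair.
Inside $B_{j+1}$, in its own numbering, they use those with
$i+i'\leq m'$. Hence the three rounds partition $E(K_n)$.

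Give the matchings consecutive colors, round after round. A pair of
$B_j$ is covered by a final segment of round $j-1$ and by an initial
segment of round $j$, and by no other matching. So this is a cyclic
interval coloring. It has $2g$ matchings of the third kind. If
$3\mid g$, it has $g-3$ of the first kind and $g$ of the second, for
a total of $4g-3$. Otherwise two of the matchings $F_k$ are
withdrawn, and these numbers become $g-5$ and $g+1$, for a total of
$4g-4$.
\end{proof}

\begin{Theorem}\label{tm4}
Let $n\geq5$ be odd. Then the graph $K_n-e$, obtained from $K_n$ by
deleting one edge, belongs to $\mathfrak{N}_c$, and
$W_c(K_n-e)=2n-4$.
\end{Theorem}

\begin{proof}
Again only the coloring is needed. Write $N=n-2=2m+1$,
$p=\lceil m/2\rceil$ and $q=\lfloor m/2\rfloor$. The vertices are the
elements of $\Z_N$ and two further vertices $y,z$. The colors are
$0,\ldots,2N-1$. For $i\in\Z$ put
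$$
T_i=[i-s_i,\,i+s_i],\qquad
s_i=\begin{cases}
p,&\text{if $i$ is within distance $p-1$ of a multiple of $N$},\\
q,&\text{otherwise}.
\end{cases}
$$
Each $T_i$ has at most $N$ elements, and we read them modulo $N$. To
\emph{fold} an interval of integers means to join its first and last
elements, its second and next to last elements, and so on, leaving
the middle element (if there is one) unmatched.

For $0\leq i\leq2m$, the class of color $2i$ is obtained by folding
$T_i$ and joining $i$ to $y$ if $i\leq m$, and to $z$ if $i>m$. The
class of color $2i+1$ is given by the following table.
\begin{center}
\begin{tabular}{l|l|l}
range of $i$ & further edge & interval to be folded\\ \hline
$[0,\,p-1]$ & $\{y,\ i-p\}$ & $T_i$ without its first element\\
$[p,\,m-1]$ & $\{y,\ i+1+q\}$ & $T_{i+1}$ without its last element\\
$\{m\}$ & $\{y,\ z\}$ & $T_m\cap T_{m+1}$\\
$[m+1,\,m+q]$ & $\{z,\ i-q\}$ & $T_i$ without its first element\\
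$[m+q+1,\,2m]$ & $\{z,\ i+1+p\}$ & $T_{i+1}$ without its last element
\end{tabular}
\end{center}
In the rows other than the middle one, the element removed is exactly
the one joined to $y$ or $z$. So every class is a nonempty matching.
In all rows the folded interval is $[i+1-r_i,\,i+r_i]$, where $r_i=q$
for $p\leq i\leq m+q$ and $r_i=p$ otherwise. We read the index of
$r_i$ modulo $N$.

We check that these matchings partition the edges of $K_n-e$. The
vertex $y$ is joined to $[0,m]$ in the even colors, and to $[-p,-1]$
and $[m+1,m+q]$ in the odd colors. These are $N$ distinct residues.
The vertex $z$ is joined to $[m+1,2m]$ in the even colors, and to
$[p+1,m]$ and $[N+1,N+p]$ in the odd colors. These are the $N-1$
nonzero residues. The edge $yz$ occurs once.

The ends of an edge of color $c$ inside $\Z_N$ have sum $c$ modulo
$N$. The edges with sum $2i$ are $\{i-j,i+j\}$, $1\leq j\leq m$, and
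they can occur only in the colors $2i$ and $2i+N=2(i+m)+1$, taken
modulo $2N$. The first color takes those with $j\leq s_i$, and the
second takes those with $j>m-r_{i+m}$. It remains to see that
$s_i+r_{i+m}=m$. This is clear if $p=q$. If $p=q+1$, it holds because
$|i|\leq p-1$ is equivalent to $p\leq i+m\leq m+q$. Thus every edge
except $\{0,z\}$ receives exactly one color.

The colors at $y$ are $[0,N]$, and those at $z$ are $[N,2N-1]$. For
the other vertices, extend the construction periodically to all
$i\in\Z$, without reducing modulo $N$. Since $|s_{i+1}-s_i|\leq1$,
both ends of $T_i$ are nondecreasing in $i$. So each integer lies in
$T_i$ for consecutive values of $i$. The integers covered in color
$2i$ form the set $T_i$, and those covered in color $2i+1$ form
$T_i$, $T_{i+1}$ or $T_i\cap T_{i+1}$. Hence each integer is covered
by an interval of colors. After reduction, each vertex of $\Z_N$ sees
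colors that are consecutive modulo $2N$. We have a cyclic interval
coloring with $2N=2n-4$ colors.
\end{proof}

Since $W_c(K_2)=1$ and $W_c(K_3)=3$, Theorems \ref{tm2}, \ref{tm3}
and \ref{tm4} together give the exact maximum.

\begin{Corollary}\label{cor3}
For every $n\geq2$,
$$
\max\{W_c(G):G\in\mathfrak{N}_c,\ |V(G)|=n\}=
\begin{cases}
2n-3,&\text{if $n\in\{2,3\}$ or $6\mid n$},\\
2n-4,&\text{otherwise}.
\end{cases}
$$
In the first case $K_n$ is the only extremal graph.
\end{Corollary}

Two related quantities are not determined here: $W_c(K_n)$ for
general odd $n$, and the exact maximum over $K_{r+1}$-free graphs
when $r\geq3$ and $n$ is not of the form in Proposition \ref{prop1}.

\bigskip

\begin{center}
\textbf{Resume}
\end{center}

For a graph $G$ with $n$ vertices, $W_c(G)$ is the greatest $t$ for
which the edges of $G$ can be properly colored, using all residues
modulo $t$, so that the colors at each vertex are cyclically
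consecutive. The main results are as follows.

\textbf{Corollary \ref{cor1}.} If $G$ is $K_{r+1}$-free, then
$W_c(G)\leq(2-2/r)n$. For every $r\geq2$, equality is attained for
infinitely many $n$. The case $r=2$ is the first conjecture of
Petrosyan and Mkhitaryan.

\textbf{Theorem \ref{tm2}.} Always $W_c(G)\leq2n-3$, which is their
second conjecture. Moreover, $W_c(G)\leq2n-4$ unless $G=K_n$ with
$n\in\{2,3\}$ or $6\mid n$.

\textbf{Theorems \ref{tm3} and \ref{tm4}.} These bounds are exact for
every order. They are attained by $K_n$ for even $n$ and for $n=3$,
and by $K_n-e$ for odd $n\geq5$.

\begin{thebibliography}{9}

\bibitem{AK} A.S. Asratian, R.R. Kamalian, Interval colorings of
edges of a multigraph, \emph{Applied Mathematics} 5, Yerevan State
University, 1987, 25--34 (in Russian; English translation on arXiv,
2014).

\bibitem{CKP} C.J. Casselgren, H.H. Khachatrian, P.A. Petrosyan, Some
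bounds on the number of colors in interval and cyclic interval edge
colorings of graphs, \emph{Discrete Math.} 341 (2018), 627--637;
arXiv:1611.07011.

\bibitem{KP} H.H. Khachatrian, P.A. Petrosyan, Interval
edge-colorings of complete graphs, \emph{Discrete Math.} 339 (2016),
2249--2262; arXiv:1411.5661.

\bibitem{Lin} Y.-C. Lin, The Takagi function and the maximum span of
interval edge-colorings, arXiv:2612.05310 (2026).

\bibitem{P} P.A. Petrosyan, Interval colorings of complete balanced
multipartite graphs, arXiv:1211.5311 (2012).

\bibitem{PM} P.A. Petrosyan, S.T. Mkhitaryan, Interval cyclic
edge-colorings of graphs, \emph{Discrete Math.} 339 (2016),
1848--1860; arXiv:1411.0290.

\bibitem{WS} D. de Werra, Ph. Solot, Compact cylindrical chromatic
scheduling, \emph{SIAM J. Discrete Math.} 4 (1991), 528--534.

\end{thebibliography}

\end{document}
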